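# Effective viscosity in the homogenization of pathwise Hamilton-Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the diffusive scaling limit of first-order Hamilton-Jacobi equations with periodic Hamiltonians driven by a multidimensional random walk. Under structural assumptions, either some plane moves ballistically, or all solutions with Lipschitz data converge in law to the solution of a stochastic equation of second order. The assumptions are verified for an eikonal equation with an analytic potential in one dimension, and for a kicked quadratic equation in every dimension. In both cases the limit is uniformly parabolic, although the original equation has no viscosity.

## 1. Introduction

This paper concerns the limit, as $\epsilon\to0$, of

$$u^\epsilon_t+\sum_{i=1}^M H^i(Du^\epsilon,x/\epsilon)\dot W^{i,\epsilon}_t=0\ \text{ in }\mathbb R^d\times(0,\infty),\qquad u^\epsilon(\cdot,0)=u_0. \tag{1.1}$$

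The Hamiltonians are periodic in $y=x/\epsilon$. The signal is $W^\epsilon_t=\epsilon W_{t/\epsilon^2}$, where $W$ is the linear interpolation of a centered random walk in $\mathbb R^M$ with steps $X_n$. Thus $W^\epsilon$ approximates a Brownian motion. The function $U(y,t)=\epsilon^{-1}u^\epsilon(\epsilon y,\epsilon^2t)$ solves

$$U_t+H(DU,y)\cdot\dot W_t=0, \tag{1.2}$$

so the limit describes one fixed equation on large space and time scales.

Homogenization in the pathwise theory of Lions and Souganidis [12, 17] was initiated by Seeger [14]. For one signal and a convex coercive Hamiltonian, the limit is $du+\overline H(Du)\circ dB=0$; see [14, 16].

For several signals, the known results replace the time step $\epsilon^2$ by $\epsilon^{2\gamma}$ with $\gamma$ small, so that the medium homogenizes during each step. In [16], first-order limits $du+\sum_j\overline H^j(Du)\circ dB^j=0$ are obtained for $\gamma<1/2$ in a one-dimensional eikonal model, and for $\gamma<1/6$ in other models. The case $\gamma=1$ is left open at the end of [14, Section 8]. Gassiat, Gess, Lions and Souganidis [8] describe the long-time behavior under spatially inhomogeneous noise as open, and they treat one signal with a convex Hamiltonian.

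We prove a limit theorem for $\gamma=1$ and show that the effective equation changes order. The assumptions, stated in Section 3, are a bound on the domain of dependence, subanalyticity of the solution operators, a regeneration property and, if $d\ge2$, the absence of deterministic singular slopes.

**Theorem 1.1.** *Assume (A1)–(A4). There is a deterministic $\Lambda:\mathbb R^d\to\mathbb R$ such that, if $u_0(x)=p\cdot x$, then $\epsilon u^\epsilon(x,t)\to-\Lambda(p)t$ almost surely.*

*Suppose that $\Lambda\equiv0$. Then, for each $L>0$, there exist a deterministic degenerate elliptic $F$ and a Gaussian field $\mathcal B(p,t)$, Brownian in $t$, with the following property. For every $L$-Lipschitz $u_0$, $u^\epsilon$ converges in law, locally uniformly, to the solution of*

$$du=F(D^2u,Du)\,dt+\mathcal B(Du,\circ\,dt),\qquad u(\cdot,0)=u_0. \tag{1.3}$$

*The identity $\Lambda\equiv0$ holds whenever $H$ is even in $y$ and the steps are symmetric.*

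The solution of (1.3) is the limit of the viscosity solutions corresponding to smooth approximations of $\mathcal B$. The existence of this limit is part of Theorem 5.1.

We call $F$ *uniformly elliptic* if, for some $c>0$,

$$F(A+A',p)-F(A,p)\ge c\operatorname{tr}A'$$

for all $A$, all $A'\ge0$, and all $|p|\le L$ (almost all such $p$ if $d=1$). The first application is to the eikonal model of [14, 16].

**Theorem 1.2.** *Let $d=1$, and let $f$ be real analytic and $1$-periodic, with its minimum attained exactly on $\mathbb Z$. Suppose that the law of the steps has support $\mathbb R^2$. Then*

$$u^\epsilon_t+|u^\epsilon_x|\dot W^{1,\epsilon}_t+f(x/\epsilon)\dot W^{2,\epsilon}_t=0 \tag{1.4}$$

*satisfies (A1)–(A4), and $F$ is uniformly elliptic.*

For example, with $f(y)=-\cos2\pi y$ and Gaussian steps, every solution of (1.4) with Lipschitz data converges in law to the solution of a uniformly parabolic equation.

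The second application is a kicked Burgers equation, in potential form, whose nonlinearity changes sign.

**Theorem 1.3.** *Let $d\ge1$, and let $f$ be continuous, periodic and subanalytic, with $f(0)=0$ and $f\ge c_0\operatorname{dist}(\cdot,\mathbb Z^d)$ for some $c_0>0$. Suppose that each step is, with probability $1/2$ each, of one of two forms:*

- *$(r,w,0)$, where $(r,w)$ has a positive density on $\mathbb R\times\mathbb R^d$;*
- *$(0,0,\xi)$, where the law of $\xi$ has support $\mathbb R$.*

*Then*

$$u^\epsilon_t+\tfrac12|Du^\epsilon|^2\dot W^{0,\epsilon}_t+\sum_{i=1}^du^\epsilon_{x_i}\dot W^{i,\epsilon}_t+f(x/\epsilon)\dot W^{d+1,\epsilon}_t=0 \tag{1.5}$$

*satisfies (A1)–(A4), and $F$ is uniformly elliptic.*

We do not treat (1.2) with $W$ an actual Brownian motion. Nor do we treat models in which all the Hamiltonians are smooth and the regeneration is only approximate.

Second-order limits of deterministic monotone schemes are classical; see Barles and Souganidis [2], Kohn and Serfaty [10], and Chatterjee and Souganidis [4]. Schemes for pathwise equations are constructed in [15], where the signal is regularized to suit the mesh. Here the scheme is dictated by (1.2), its noise acts at the mesh scale, and that noise is only known to be Lipschitz in the gradient.

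Section 2 explains the strategy, and Sections 3 and 4 contain the assumptions and the tools. Section 5 treats a random lattice scheme, to which (1.1) is reduced in Section 6. The two models are analyzed in Sections 7 and 8. The Appendix contains a comparison principle.

**Notation.** $B_r$ is the closed ball of radius $r$ about the origin. We write $\ell_p(k)=p\cdot k$ and $Q_{A,p}(x)=p\cdot x+\frac12Ax\cdot x$, and $|A|$ is the operator norm of the symmetric matrix $A$. For Lipschitz $K:\mathbb R^d\to\mathbb R$, $e^K\phi$ is the viscosity solution at time $1$ of $w_t=K(Dw)$ with datum $\phi$. For $g$ defined on $B_L$, we set $g^*(z)=\sup_{|p|\le L}(p\cdot z-g(p))$.

## 2. The difficulties and general strategy

The origin of the viscosity is visible in (1.4). A step with a deep potential produces kinks between the wells, and the height of each kink is, up to a constant, the average of the values in the two adjacent wells. A step of the opposite sign reads these heights. Together, the two steps act on the values at the wells by

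$$m(k)\mapsto(1-\theta)m(k)+\theta\max\big(m(k-1),m(k+1)\big)+\text{const}. \tag{2.1}$$

This is an upwind scheme. Its numerical viscosity is of order $\epsilon^2$, and it is applied on the order of $\epsilon^{-2}$ times.

In general, we cut the walk into independent blocks, at whose endpoints the evolution depends only on the values on $\mathbb Z^d$. A block sends a smooth function $\phi$ to $\phi+\epsilon G(D\phi)+O(\epsilon^2)$, where $G$ is random. There are three obstacles.

1. The function $G$ is only known to be Lipschitz, so the smooth test functions of [17] and the interpolation results of [11] are unavailable. We compose each block with a first-order flow that exchanges $G$ for a smooth noise, and we bound the cost by doubling variables. The doubling function is convex, which allows us to estimate its expectation.

2. The term of order $\epsilon^2$ is singular at slopes that change from block to block, so the scheme is not consistent in the sense of [2]. We bound this term by independent random constants and absorb their sum into the test function.

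3. When $d=1$, there may be deterministic singular slopes, such as $p=0$ in (2.1). The operator $F$ may then be discontinuous on a null set, and a comparison principle is needed for this case.

## 3. Assumptions

### 3.1. The paths and the Hamiltonians

The steps $X_n$ are independent and identically distributed, centered, and have moments of all orders. We have $\dot W=X_n$ on $(n-1,n)$.

The map $H$ is continuous and $\mathbb Z^d$-periodic in $y$. For almost every step $X$, we suppose that $U_t+X\cdot H(DU,y)=0$ is well posed in the class of uniformly continuous functions, with a solution operator $S_X(t)$ that is measurable in $X$. Put $S_X=S_X(1)$. For a word $\mathsf a=(X_1,\dots,X_j)$, put $S_{\mathsf a}=S_{X_j}\cdots S_{X_1}$.

Let $\mathcal U_\lambda$ be the set of uniformly continuous $U$ with $|U(y+k)-U(y)|\le\lambda|k|$ for all $y\in\mathbb R^d$ and $k\in\mathbb Z^d$. Let $\mathcal L_\lambda$ be the set of $\lambda$-Lipschitz functions on $\mathbb Z^d$. Conditions (A1)–(A3) are required for every $\lambda>0$.

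**(A1)** There is $\rho=\rho(X)\ge1$, with moments of all orders, such that, for $U,V\in\mathcal U_\lambda$, $y\in\mathbb R^d$ and $t\in[0,1]$,

$$S_X(t)U(y)-S_X(t)V(y)\le\max_{y+B_\rho}(U-V),\qquad |S_X(t)0|\le\rho .$$

In particular, $S_X(t)$ is monotone and commutes with constants. It also commutes with integer translations, and so it preserves $\mathcal U_\lambda$.

**(A2)** For almost every $X$, the following holds. Let $Z$ be a compact subanalytic set, and let $U(y,z)$ be continuous and subanalytic on $\mathbb R^d\times Z$, with $U(\cdot,z)\in\mathcal U_\lambda$. Then $(y,z)\mapsto S_X[U(\cdot,z)](y)$ is subanalytic.

We use two facts from [6, 7]. Subanalytic sets with compact closure belong to an o-minimal structure, which is closed under arithmetic operations and under taking minima and maxima over parameters. For a nonempty set $\Gamma$ in such a structure, $\dim(\overline\Gamma\setminus\Gamma)<\dim\Gamma$.

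### 3.2. Regeneration

Given $C_*\ge2\lambda$ and $m\in\mathcal L_\lambda$, set

$$\mathcal Em(y)=\min_{k\in\mathbb Z^d}\big(m(k)+C_*|y-k|\big).$$

This is a $C_*$-Lipschitz extension of $m$ that belongs to $\mathcal U_\lambda$. The minimum is attained with $|y-k|\le3\sqrt d$. For $U\in\mathcal U_\lambda$, we write $\mathcal EU$ for the extension of $U|_{\mathbb Z^d}$.

**(A3)** There are $C_*\ge2\lambda$ and sets $\mathcal A_1,\mathcal A_2$ of words, of fixed lengths $j_1,j_2$ and of positive probability, such that

$$S_{\mathsf b}S_{\mathsf a}U=S_{\mathsf b}\,\mathcal E\,S_{\mathsf a}U\qquad\text{for all }\mathsf a\in\mathcal A_1,\ \mathsf b\in\mathcal A_2,\ U\in\mathcal U_\lambda .$$

This is a spatially extended version of the memory loss property for monotone operators; see Merlet [13].

From now on, $L$ is fixed and $\lambda=L+1$. Divide the steps into consecutive groups of length $j_1+j_2$. Cut each group that belongs to $\mathcal A_1\times\mathcal A_2$ between its two words, and call the cutting times $\tau_0<\tau_1<\cdots$.

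The *blocks* of steps between $\tau_{n-1}$ and $\tau_n$, $n\ge1$, are independent and identically distributed. Each begins with a word in $\mathcal A_2$, and its length has exponential tails. Let $\tau$ be the mean length. For the $n$th block $\mathsf w_n$, define

$$\Phi_n(m)=S_{\mathsf w_n}\mathcal Em(0),\qquad R_n=3\sqrt d+\sum_{X\in\mathsf w_n}\rho(X).$$

Define $R_0$ in the same way from the steps before $\tau_0$. The $R_n$ have moments of all orders. Dropping the index, we obtain from (A1)

$$\Phi(m)-\Phi(m')\le\max_{|k|\le R}\big(m(k)-m'(k)\big). \tag{3.1}$$

We extend $\Phi$ to all $m:\mathbb Z^d\to\mathbb R$ by applying it to $k\mapsto\min_{|l|\le R}(m(l)+\lambda|k-l|)$. This preserves (3.1) and does not change $\Phi$ on $\mathcal L_\lambda$. The function

$$G(p)=\Phi(\ell_p)$$

is $R$-Lipschitz on $\mathbb R^d$, and $|G(0)|\le CR$.

### 3.3. Regular slopes

A slope $p$ is *regular* for a realization of $\Phi$ if, for every $\psi:\mathbb Z^d\to\mathbb R$, the limit

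$$\Phi'(p;\psi)=\lim_{s\downarrow0,\ q\to p}\frac{\Phi(\ell_q+s\psi)-G(q)}{s}$$

exists. It need not be linear in $\psi$. Lemma 4.1 shows that almost every slope is almost surely regular. In higher dimensions we exclude the exceptional slopes.

**(A4)** Either $d=1$ or, for every $L$, each $p\in B_L$ is almost surely regular.

## 4. Preliminary results

### 4.1. Differentiability

**Lemma 4.1.** *Assume (A1)–(A3). Then almost every $p\in B_L$ is almost surely regular. If $p$ is regular, then $G$ is strictly differentiable at $p$, that is, the Lipschitz constant of $G-\ell_{DG(p)}$ on $p+B_r$ tends to $0$ with $r$.*

*Proof.* Fix a block and a finitely supported $\psi$. For $|q|<L+\frac12$ and $0<s<s_0$, with $s_0$ small, we have $\ell_q+s\psi\in\mathcal L_\lambda$. On this set of $(q,s)$, the difference quotient in Section 3.3 is bounded and continuous, and by (A2) it belongs to the o-minimal structure.

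Its graph has dimension $d+1$. The part of the closure of the graph lying over $s=0$ therefore has dimension at most $d$. The fiber of this part over $(p,0)$ is the interval between the lower and upper limits of the quotient. By Fubini's theorem, this interval is a point for almost every $p$.

By (3.1), it is enough to consider countably many $\psi$. Another application of Fubini's theorem proves the first claim.

At a regular $p$, the map $e\mapsto\Phi'(p;\ell_e)$ is positively homogeneous. It is additive because the base point $q$ is allowed to vary, and so it is linear. Since $G$ is Lipschitz, the convergence is uniform for $|e|=1$. ∎

### 4.2. First-order flows

If $K$ is $\kappa$-Lipschitz, then $e^K\phi(x)$ depends only on $\phi$ in $x+B_\kappa$. In particular, $e^K$ is defined on all continuous functions.

**Lemma 4.2.** *Let $K_1,K_2$ be $\kappa$-Lipschitz, and suppose that $|D\phi-q|\le\theta$ on $x+B_\kappa$. Then*

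$$|e^{K_1}\phi(x)-e^{K_2}\phi(x)-(K_1-K_2)(q)|\le\theta\operatorname{Lip}(K_1-K_2;\,q+B_\theta).$$

*Proof.* Modify $\phi$ outside $x+B_\kappa$ so that $\phi-\ell_q$ is $\theta$-Lipschitz on $\mathbb R^d$. The gradients of both solutions then stay in $q+B_\theta$, and the comparison principle gives the bound. ∎

Define

$$\mathsf T^\epsilon_nu(x)=\epsilon\,\Phi_n\big(k\mapsto u(x+\epsilon k)/\epsilon\big).$$

This operator is monotone and commutes with constants and with all translations. It therefore preserves Lipschitz constants. The next lemma adapts the doubling argument of [12].

**Lemma 4.3.** *Let $u_0=v_0$ be $L$-Lipschitz, and set $u_n=\mathsf T_n^\epsilon e^{K_n}u_{n-1}$ and $v_n=\mathsf T_n^\epsilon e^{\tilde K_n}v_{n-1}$. Let $g_n$ be bounded, lower semicontinuous, convex functions on $B_L$ with*

$$g_0\le0,\qquad g_n\le g_{n-1}+\tilde K_n-K_n .$$

*Then $u_n-v_n\le-\min g_n$.*

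*Proof.* We show by induction that $u_n(x)-v_n(y)\le g_n^*(x-y)$. This holds for $n=0$ because $g_0^*(z)\ge L|z|$.

The function $e^{tK_n}u_{n-1}(x)-e^{t\tilde K_n}v_{n-1}(y)$ is a subsolution of $z_t=K_n(D_xz)-\tilde K_n(-D_yz)$. By the Hopf formula [1], the solution of this equation with the convex datum $g_{n-1}^*(x-y)$ equals, at time $1$,

$$(g_{n-1}+\tilde K_n-K_n)^*(x-y)\le g_n^*(x-y).$$

For each fixed $x-y$, the resulting inequality is preserved by $\mathsf T^\epsilon_n$. Finally, $g_n^*(0)=-\min g_n$. ∎

### 4.3. The small scales of the noise

A superscript $\delta\in(0,1)$ denotes mollification in $p$ with a kernel supported in $B_\delta$.

**Lemma 4.4.** *Assume (A1)–(A4) and $\mathbb EG=0$ on $B_{L+1}$. For a fixed choice of sign, let $K_n=\pm(G_n^\delta-G_n)$. Let $g_0=0$, and let $g_n$ be the convex envelope on $B_L$ of $g_{n-1}+\epsilon K_n$. Then, for all $T,\gamma>0$,*

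$$\lim_{\delta\to0}\ \sup_{0<\epsilon<1}\mathbb P\Big(\max_{n\le T/\epsilon^2}(-\min g_n)>\gamma\Big)=0 .$$

*Proof.* Put $\Psi_n=g_n^*$ and $N=\lfloor T/\epsilon^2\rfloor$. On $B_L$ we have $\mathbb EK=0$ and $|K|\le R\delta$. The process $\Psi_n(0)+\epsilon\sum_{j\le n}K_j(0)$ is a nonnegative submartingale, and its second term is a martingale whose $L^2$ norm is $O(\delta)$ for $n\le N$. By Doob's inequality, it suffices to show that $\mathbb E\Psi_N(0)\to0$ as $\delta\to0$, uniformly in $\epsilon$.

*The case $d=1$.* Taking the convex envelope leaves the values at $\pm L$ unchanged, and it replaces the derivative by its averages on disjoint intervals. It therefore does not increase the $L^2(-L,L)$ norm of the derivative. By independence,

$$\mathbb E\|g_N'\|_{L^2}^2\le T\,\mathbb E\|K'\|_{L^2}^2,\qquad \mathbb E\,g_N(-L)^2\le T\delta^2\,\mathbb ER^2 .$$

Both bounds tend to $0$, the first by dominated convergence. We conclude because $\Psi_N(0)\le|g_N(-L)|+\sqrt{2L}\,\|g_N'\|_{L^2}$.

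*The case $d\ge2$.* For $p\in B_L$, set

$$Y(p)=\sup_{q\in B_L\setminus\{p\}}\frac{|K(q)-K(p)|}{|q-p|}\le2R,$$

and let $Y^*\ge0$ be a random variable with $\mathbb P(Y^*>y)=\sup_p\mathbb P(Y(p)>y)$.

We claim that $\mathbb E(Y^*)^2\to0$. Fix $y,\kappa>0$. By (A4), Lemma 4.1 and compactness, $B_L$ is covered by finitely many balls $p_i+B_{r_i}$ such that, for each $i$, the function $G-\ell_{DG(p_i)}$ is $y/2$-Lipschitz on $p_i+B_{3r_i}$ with probability at least $1-\kappa$. Let $r=\min r_i$ and $\delta<r$. On the event for the index $i$, $K$ is $y$-Lipschitz on $p_i+B_{2r_i}$, and so

$$Y(p)\le\max(y,2R\delta/r)\qquad\text{for }p\in p_i+B_{r_i}.$$

Thus $\mathbb P(Y^*>y)\to0$ as $\delta\to0$. Since $\mathbb P(Y^*>y)\le\mathbb P(2R>y)$, the claim follows by dominated convergence.

Now condition on $\Psi=\Psi_{n-1}$, fix $z$, and let $p$ attain the supremum defining $\Psi(z)$. The function

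$$\chi(e)=\Psi(z+e)-\Psi(z)-p\cdot e$$

is convex and nonnegative. From $-K_n(q)\le-K_n(p)+Y_n(p)|q-p|$ we obtain

$$\Psi_n(z)\le\Psi(z)-\epsilon K_n(p)+\max_{|e|\le\epsilon Y_n(p)}\chi(e).$$

Let $V$ be uniformly distributed on $B_1$. A convex function is at most its average over any ball centered at the point. Using this, then $\mathbb EV=0$, and then convexity along rays, we find, for every $r\ge0$,

$$\max_{B_r}\chi\le2^d\,\mathbb E\chi(2rV)=2^d\big(\mathbb E\Psi(z+2rV)-\Psi(z)\big)\le\mathbb E\Psi(z+2^{d+1}rV)-\Psi(z).$$

The right side is nondecreasing in $r$, so $Y_n(p)$ may be replaced by $Y^*$. Since $\mathbb EK_n(p)=0$, it follows that

$$\mathbb E\Psi_n(z)\le\mathbb E\,\Psi_{n-1}(z+2^{d+1}\epsilon Y^*V),$$

where $Y^*$, $V$ and $\Psi_{n-1}$ are independent. Iterating, and using $\Psi_0=L|\cdot|$, gives

$$\mathbb E\Psi_N(0)\le2^{d+1}L\sqrt{T\,\mathbb E(Y^*)^2}.\qquad∎$$

## 5. The scaling limit of the lattice scheme

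In this section we assume (A1)–(A4) and $\mathbb EG=0$ on $B_{L+1}$, and we fix an $L$-Lipschitz $u_0$. Set $t_n=n\epsilon^2$, and define

$$\hat u^\epsilon(\cdot,0)=u_0,\qquad \hat u^\epsilon(\cdot,t_n)=\mathsf T_n^\epsilon\hat u^\epsilon(\cdot,t_{n-1}).$$

All schemes are interpolated linearly in time.

The viscosity is what remains of a block once its first-order part has been undone. Define

$$\Theta(A,p)=\mathsf T^1e^{-G}Q_{A,p}(0),$$

$$F^+(A,p)=\mathbb E\limsup_{s\downarrow0,\,q\to p}\frac{\Theta(sA,q)}s,\qquad F^-(A,p)=\mathbb E\liminf_{s\downarrow0,\,q\to p}\frac{\Theta(sA,q)}s, \tag{5.1}$$

and put $F=F^+$. By Lemma 5.1 below, if $d\ge2$, then $F^+=F^-$ for $p\in B_L$, and $F$ is continuous there. If $d=1$, the equality holds for almost every $p\in B_L$.

Let $\mathcal Z$ be the space of $\zeta\in C([0,\infty);C^2(B_L))$ with $\zeta(0)=0$, with the topology of local uniform convergence in time. When $\zeta$ is $C^1$ in time, consider

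$$u_t=F(D^2u,Du)+\zeta_t(Du,t),\qquad u(\cdot,0)=u_0. \tag{5.2}$$

As in [4], the subsolution inequality is written with $F^+$ and the supersolution inequality with $F^-$. Solutions are sought among functions that are $L$-Lipschitz in $x$ and such that $u-u_0$ is bounded on bounded time intervals.

Let $\mathcal B$ be the continuous centered Gaussian field on $B_{L+1}\times[0,\infty)$ with covariance

$$\mathbb E\,\mathcal B(p,t)\mathcal B(q,s)=\min(s,t)\,\mathbb E[G(p)G(q)].$$

**Theorem 5.1.** *For $\zeta\in\mathcal Z$ of class $C^1$ in time, (5.2) has a unique solution $u[\zeta]$, and the map $\zeta\mapsto u[\zeta]$ extends continuously to $\mathcal Z$. As $\delta\to0$, $u[\mathcal B^\delta]$ converges locally uniformly, in probability, to a limit $u$. As $\epsilon\to0$, $\hat u^\epsilon$ converges in law to $u$ in $C(\mathbb R^d\times[0,\infty))$.*

The continuous extension in the path is the pathwise solution of [12, 17]. We call $u$ the solution of (1.3).

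**Lemma 5.1.**

*(a) $F^\pm$ are nondecreasing, Lipschitz and positively $1$-homogeneous in $A$. Moreover, $F^+$ is upper and $F^-$ is lower semicontinuous.*

*(b) Let $p$ be regular, and set $\nu=DG(p)$ and $\psi_A(k)=\frac12A(k-\nu)\cdot(k-\nu)$. Then*

$$\lim_{s\downarrow0,\,q\to p}\Theta(sA,q)/s=\Phi'(p;\psi_A).$$

*(c) Let $Q$ be a quadratic polynomial with Hessian $A$, let $h$ be Lipschitz, and let $\epsilon\le1$. Then*

$$\big|\mathsf T^\epsilon e^{\epsilon^2h-\epsilon G}Q(x)-Q(x)-\epsilon\Theta(\epsilon A,DQ(x))-\epsilon^2h(DQ(x))\big|\le C\epsilon^3R,$$

*where $C$ depends only on $|A|$ and $\operatorname{Lip}h$.*

*Proof.* (a) The operator $\mathsf T^1e^{-G}$ is monotone, commutes with constants, has range at most $2R$, and fixes each $\ell_p$. Hence $\Theta$ is continuous, nondecreasing in $A$, and satisfies

$$\Theta(0,p)=0,\qquad|\Theta(A,p)-\Theta(A',p)|\le2R^2|A-A'|. \tag{5.3}$$

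The claims follow from (5.1) and Fatou's lemma.

(b) Write $-G=K-\ell_\nu$, so that $e^{-G}\phi=(e^K\phi)(\cdot-\nu)$. By Lemma 4.1, the Lipschitz constant of $K$ on shrinking neighborhoods of $p$ tends to $0$. We apply Lemma 4.2 to $K$ and $0$, with $\theta=4Rs|A|$. For $|k|\le R$, this gives

$$e^{-G}Q_{sA,q}(k)=Q_{sA,q}(k-\nu)+K(q)+o(s)=\ell_q(k)+s\psi_A(k)-G(q)+o(s).$$

Now apply $\Phi$ and use (3.1).

(c) For $h=0$, the left side vanishes by scaling. For general $h$, apply Lemma 4.2 to $\epsilon^2h-\epsilon G$ and $-\epsilon G$ at the points $x+\epsilon k$, $|k|\le R$, with $q=DQ(x)$ and $\theta=C\epsilon R$. ∎

We now exchange the noise of the scheme for an arbitrary $\zeta\in\mathcal Z$. Extend $\zeta(\cdot,t)$ to $\mathbb R^d$ by composing it with the projection onto $B_L$. Define $V^\epsilon[\zeta]$ by its values $v_n$ at the times $t_n$, where

$$v_0=u_0,\qquad v_n=\mathsf T^\epsilon_n\,e^{\zeta(t_n)-\zeta(t_{n-1})-\epsilon G_n}\,v_{n-1}.$$

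Suppose that $\|\zeta(t)-\tilde\zeta(t)\|_{C^2(B_L)}\le\kappa$ for $t\le t_N$. Then the functions

$$g_n(p)=\pm(\tilde\zeta-\zeta)(p,t_n)+\tfrac\kappa2(|p|^2-L^2),\qquad n\le N,$$

are convex. Lemma 4.3 therefore yields, for every $\epsilon$ and every realization,

$$|V^\epsilon[\zeta]-V^\epsilon[\tilde\zeta]|\le(1+L^2)\kappa\quad\text{on }\mathbb R^d\times[0,t_N]. \tag{5.4}$$

**Lemma 5.2.** *Almost surely, for every $\zeta\in\mathcal Z$ of class $C^1$ in time, $V^\epsilon[\zeta]$ converges locally uniformly to the unique solution of (5.2).*

*Proof.* For rational $A$, $p'$ and $r>0$, the variables

$$Y_n=\sup\{\Theta_n(sA,q)/s:\ 0<s\le r,\ |q-p'|\le r\}$$

are independent, identically distributed and bounded in absolute value by $2R_n^2|A|$. We work on the event of probability one on which the strong law of large numbers holds for $R_n^2$ and for each of these countably many sequences. On this event, for every $T$,

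$$\max_{t_n\le T}\epsilon R_n\to0,\qquad \max_{t_n\le T}|c_n|\to0,\qquad\text{where } c_n=\epsilon^2\sum_{j\le n}(Y_j-\mathbb EY).$$

Put $h=\zeta_t$, and let $h_n$ be its average over $[t_{n-1},t_n]$. For any $x_0$ and $\kappa>0$,

$$u_0(x)\le u_0(x_0)+\kappa+\frac{L^2}{4\kappa}|x-x_0|^2 .$$

By scaling, (5.3) and comparison, the $n$th step of the scheme raises this paraboloid by at most $\epsilon^2(L^2R_n^2/\kappa+\|h_n\|_\infty)$. There is a similar lower bound. The upper and lower half-relaxed limits $\overline v,\underline v$ of $V^\epsilon[\zeta]$ therefore satisfy $|\overline v-u_0|+|\underline v-u_0|\le C_T\sqrt t$ for $t\le T$. They are $L$-Lipschitz in $x$.

We show that $\overline v$ is a subsolution. Since $F^+$ is continuous in $A$, it is enough to consider a strict local maximum of $\overline v-Q(x)-\vartheta(t)$ at a point $(x_0,t_0')$ with $t_0'>0$, where $\vartheta$ is smooth and $Q$ is quadratic with rational Hessian $A$. Set $p=DQ(x_0)$, and take rational $p',r$ with $|p-p'|<r$.

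Along a sequence $\epsilon\to0$, the function $v_n(x)-Q(x)-\vartheta(t_n)-c_n$ has maximum points $(x^\epsilon,n)$ over a fixed neighborhood of $(x_0,t_0')$, with $(x^\epsilon,t_n)\to(x_0,t_0')$. The range of the $n$th step is $O(\epsilon R_n)$, which tends to $0$. Monotonicity and Lemma 5.1(c) then give

$$\vartheta(t_n)-\vartheta(t_{n-1})+c_n-c_{n-1}\le\epsilon^2Y_n+\epsilon^2h_n(DQ(x^\epsilon))+C\epsilon^3R_n .$$

The term $\epsilon^2Y_n$ cancels with the same term in $c_n-c_{n-1}$. Dividing by $\epsilon^2$ and passing to the limit, we find

$$\vartheta'(t_0')\le\mathbb EY+h(p,t_0').$$

As $r\to0$, dominated convergence gives $\limsup\mathbb EY\le F^+(A,p)$. Thus $\overline v$ is a subsolution.

In the same way, $\underline v$ is a supersolution. Proposition A.1 gives $\overline v=\underline v$, as well as uniqueness. ∎

*Proof of Theorem 5.1.* By (5.4) and Lemma 5.2, $u[\cdot]$ extends continuously to $\mathcal Z$. Moreover, almost surely, $V^\epsilon[\zeta]\to u[\zeta]$ uniformly for $\zeta$ in compact subsets of $\mathcal Z$.

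Let $\zeta^\epsilon$ be piecewise linear in time, with $\zeta^\epsilon(t_n)=\epsilon\sum_{j\le n}G_j$. For $p,q\in B_{L+1}$, $s,t\le T$ and $r\ge2$, Rosenthal's inequality gives

$$\mathbb E|\zeta^\epsilon(p,t)-\zeta^\epsilon(q,s)|^r\le C\big(|p-q|^r+|t-s|^{r/2}\big).$$

By Kolmogorov's criterion and the central limit theorem, $\zeta^\epsilon\to\mathcal B$ in law. Consequently, $\zeta^{\epsilon,\delta}\to\mathcal B^\delta$ in law in $\mathcal Z$.

Let $\mathrm d$ be a complete metric for local uniform convergence. Tightness of $\zeta^{\epsilon,\delta}$ and the uniformity on compact sets imply that

$$\mathrm d\big(V^\epsilon[\zeta^{\epsilon,\delta}],u[\zeta^{\epsilon,\delta}]\big)\to0\quad\text{in probability}.$$

No independence between $\zeta^{\epsilon,\delta}$ and the scheme is needed here.

The $n$th step of $V^\epsilon[\zeta^{\epsilon,\delta}]$ is $\mathsf T^\epsilon_ne^{\epsilon(G_n^\delta-G_n)}$, and that of $\hat u^\epsilon$ is $\mathsf T_n^\epsilon e^0$. Lemmas 4.3 and 4.4, applied with both signs, now yield

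$$\lim_{\delta\to0}\limsup_{\epsilon\to0}\mathbb P\big(\mathrm d(\hat u^\epsilon,u[\zeta^{\epsilon,\delta}])>\gamma\big)=0\qquad\text{for all }\gamma>0. \tag{5.5}$$

The pair $(u[\zeta^{\epsilon,\delta}],u[\zeta^{\epsilon,\delta'}])$ converges in law to $(u[\mathcal B^\delta],u[\mathcal B^{\delta'}])$. Hence (5.5) shows that $u[\mathcal B^\delta]$ is Cauchy in probability. The same argument shows that its limit $u$ does not depend on the mollifier. Finally, (5.5) and [3, Theorem 3.2] give $\hat u^\epsilon\to u$ in law. ∎

## 6. Homogenization with multiple paths

*Proof of Theorem 1.1.* Let $U$ solve (1.2) with a $\lambda$-Lipschitz datum, and let $m_n$ be the restriction of $U(\cdot,\tau_n)$ to $\mathbb Z^d$. By (A3),

$$m_n(k)=\Phi_n(m_{n-1}(k+\cdot)).$$

For $n\ge1$ and $t\in[\tau_n,\tau_{n+1}]$, (A3) also shows that $U(\cdot,t)$ is obtained by evolving $\mathcal Em_{n-1}$ from time $\tau_{n-1}$. By (A1), a sequence of steps moves a Lipschitz function by at most a constant times the sum of the corresponding $\rho$. Therefore

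$$|U(\cdot,t)-\mathcal Em_{n-1}|\le C(R_n+R_{n+1})\qquad\text{for }\tau_n\le t\le\tau_{n+1}. \tag{6.1}$$

Similarly, $|U(\cdot,t)-U(\cdot,0)|\le C(R_0+R_1)$ for $t\le\tau_1$.

If $U(\cdot,0)=\ell_p$ with $|p|\le\lambda$, then $m_0-\ell_p$ is constant and $m_n=m_0+\sum_{j\le n}G_j(p)$. Since $\tau_n/n\to\tau$, the strong law and (6.1) give, almost surely and uniformly in $y$,

$$\frac{U(y,t)-p\cdot y}{t}\to\frac{\mathbb EG(p)}{\tau}=:-\Lambda(p).$$

The left side shows that $\Lambda$ does not depend on $L$. This proves the first claim.

If $H$ is even in $y$, then $-U(-y,t)$ solves (1.2) with $-W$ in place of $W$ and with the same datum $\ell_p$. If the steps are also symmetric, it follows that $\Lambda=-\Lambda$.

Now let $\Lambda\equiv0$, so that Theorem 5.1 applies, and let $u_0$ be $L$-Lipschitz. By (3.1),

$$|\epsilon m_n(k)-\hat u^\epsilon(\epsilon k,t_n)|\le C\epsilon R_0 .$$

Together with (6.1), this gives

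$$|u^\epsilon(x,t)-\hat u^\epsilon(x,t_{n-1})|\le C\epsilon(R_0+R_n+R_{n+1})\qquad\text{for }\epsilon^2\tau_n\le t\le\epsilon^2\tau_{n+1}.$$

Almost surely, and uniformly for bounded $t$, the right side tends to $0$ and $t_{n-1}\to t/\tau$. Since $\hat u^\epsilon$ is tight, $u^\epsilon$ converges in law to $u(x,t/\tau)$. This function solves (1.3) with the coefficients $F/\tau$ and $\mathcal B(p,t/\tau)$. ∎

The next lemma shows that an averaging operation at the beginning of a block cannot be undone by the rest of the block.

**Lemma 6.1.** *Let $p\in B_L$ be almost surely regular, and let $c>0$. Suppose that, on an event $E$,*

$$\Phi(m)=\Phi^{(2)}\big(j\mapsto\Phi^{(1)}(m(j+\cdot))\big)\qquad\text{for }m\in\mathcal L_\lambda,$$

*where both factors satisfy (3.1) on $\mathcal L_\lambda$ with some finite range. Suppose also that, on $E$ and for all finitely supported $\psi$,*

$$\Phi^{(1)}(\ell_p+s\psi)=\Phi^{(1)}(\ell_p)+s\min_{\mu\in\mathcal P}\int\psi\,d\mu+o(s)\qquad\text{as }s\downarrow0,$$

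*where $\mathcal P$ is a set of probability measures on a finite subset of $\mathbb Z^d$, all with $\operatorname{Cov}\mu\ge cI$. Then*

$$F(A+A',p)-F(A,p)\ge\tfrac c2\,\mathbb P(E)\operatorname{tr}A'\qquad\text{for all }A'\ge0 .$$

*Proof.* For all $j\in\mathbb Z^d$ and $\mu\in\mathcal P$,

$$\int\psi_{A+A'}(j+\cdot)\,d\mu\ge\int\psi_A(j+\cdot)\,d\mu+\tfrac c2\operatorname{tr}A'.$$

Only finitely many sites matter, so we may truncate $\psi_A$ and $\psi_{A+A'}$ outside a large ball. The expansion of $\Phi^{(1)}$ and the inequality (3.1) for $\Phi^{(2)}$ then give

$$\Phi'(p;\psi_{A+A'})\ge\Phi'(p;\psi_A)+\tfrac c2\operatorname{tr}A'\qquad\text{on }E.$$

Off $E$, we have $\Phi'(p;\psi_{A+A'})\ge\Phi'(p;\psi_A)$ by monotonicity. Take expectations and use Lemma 5.1(b). ∎

## 7. Multiple paths: the eikonal example

*Proof of Theorem 1.2.* Adding a constant to $f$ changes each $S_X$ only by an additive constant. We may therefore assume that $f\ge0$, with zero set $\mathbb Z$.

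*Conditions (A1) and (A2).* Let $X=(\sigma,\xi)$ with $\sigma>0$, and put $V=-\xi f$. Then

$$S_XU(y)=\min\Big\{U(\gamma_0)+\int_0^1V(\gamma_t)\,dt:\ |\dot\gamma|\le\sigma,\ \gamma_1=y\Big\}.$$

For negative $\sigma$, the minimum is replaced by a maximum and the speed is $|\sigma|$. For $\sigma=0$, $S_XU=U+V$. Thus (A1) holds with $\rho=1+|\sigma|+|\xi|\|f\|_\infty$.

Consider a path from $z$ to $y$, and let $w$ minimize $V$ on its range. Since $|\dot\gamma|\le\sigma$, the cost of the path is at least

$$\mathcal C(z,w,y)=V(w)+\frac1\sigma\Big(\int_{[z,w]}+\int_{[w,y]}\Big)\big(V-V(w)\big), \tag{7.1}$$

where the integrals are unoriented. The value (7.1) is attained by moving at full speed and waiting at $w$. Hence $S_XU(y)$ is the minimum of $U(z)+\mathcal C(z,w,y)$ over $|z-w|+|w-y|\le\sigma$. This proves (A2).

*Deep steps.* Set

$$I(z,y)=\Big|\int_z^yf\Big|,\qquad J=I(0,1),\qquad a_0=\lambda/J .$$

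Since $f$ is analytic, it is monotone on each side of each integer, near that integer. Hence there is $C_f$ such that $I(w,k)\le C_ff(w)$ whenever $k$ is an integer nearest to $w$. Put $\sigma_0=2+2C_f$.

We claim that, if $X=(\sigma,-a\sigma)$ with $\sigma>\sigma_0$ and $a>a_0$, then, for $U\in\mathcal U_\lambda$,

$$S_XU(y)=\min_{k\in\mathbb Z}\big(m(k)+aI(k,y)\big),\qquad m(k)=\min_z\big(U(z)+aI(z,k)\big). \tag{7.2}$$

A path from $z$ to $y$ that meets an integer $k$ costs at least $aI(z,k)+aI(k,y)$. A path that meets no integer stays in a unit interval. By (7.1), its cost is at least

$$aI(z,w)+aI(w,y)+a(\sigma-2)f(w)\ge aI(z,k)+aI(k,y),$$

where $k$ is an integer nearest to $w$. This proves the inequality $\ge$ in (7.2).

Conversely, $m\in\mathcal L_\lambda$ and $aJ>\lambda$. Integer shifts therefore show that the minima in (7.2) are attained with $|z-k|\le1$ and $|k-y|\le1$. A path that moves at full speed and waits at $k$ realizes them. This proves the claim.

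Replacing $U$ by $-U$, we find that, for $X=(-\sigma,a\sigma)$, (7.2) holds with maxima in place of minima and with $-a$ in place of $a$.

*Condition (A3).* Let $\mathcal A_1=\mathcal A_2$ be the open set of the steps in (7.2), and put $C_*=\max(2\lambda,a_0\max f)$. Let $m\in\mathcal L_\lambda$, and let $\tilde U$ be either $\mathcal Em$ or $\min_k(m(k)+aI(k,\cdot))$ with $a>a_0$. In both cases $\tilde U=m$ on $\mathbb Z$, and

$$\tilde U(z)+a_0I(z,k)\ge\min_j\big(m(j)+a_0I(j,z)+a_0I(z,k)\big)\ge m(k).$$

So a step in $\mathcal A_2$ of depth $b$ maps both functions to $\min_k(m(k)+bI(k,\cdot))$. This is (A3). Condition (A4) holds because $d=1$.

*Ellipticity.* Let $E$ be the event that the first step of the block has depth $a>2a_0$ and the second step is $(-\sigma',a'\sigma')$, with $\sigma'>\sigma_0$ and $a/2<a'<3a/4$. This event has positive probability.

On $E$, the first step maps $\mathcal Em$ to $U=\min_k(m(k)+aI(k,\cdot))$. The remainder of the block depends only on

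$$m'(k)=\max_{|z-k|\le1}\big(U(z)-a'I(z,k)\big).$$

For $z\in[k,k+1]$ and $\iota=I(k,z)$, we have

$$U(z)=\min\big(m(k)+a\iota,\ m(k+1)+a(J-\iota)\big).$$

Since $a'<a$, the maximum over this interval is attained at the kink, where $\iota=(m(k+1)-m(k)+aJ)/2a$. The interval $[k-1,k]$ is treated in the same way. We obtain

$$m'(k)=(1-\theta)m(k)+\theta\max\big(m(k-1),m(k+1)\big)+\theta aJ,\qquad\theta=\frac{a-a'}{2a}\in\Big(\frac18,\frac14\Big).$$

For $p\ne0$, this map is affine near $\ell_p$, and its kernel has variance $\theta(1-\theta)>1/10$. Lemmas 4.1 and 6.1 complete the proof. ∎

## 8. Multiple paths: the quadratic example

*Proof of Theorem 1.3.* A *kick* $(0,0,\xi)$ acts by $U\mapsto U-\xi f$. A *flow step* $(r,w,0)$ with $r>0$ acts by

$$S_XU(y)=\min_z\Big(U(z)+\frac{|y-w-z|^2}{2r}\Big). \tag{8.1}$$

For $r<0$, the minimum is replaced by a maximum.

*Conditions (A1) and (A2).* Let $U\in\mathcal U_\lambda$, let $z$ be optimal in (8.1), and put $v=y-w-z$. Compare $z$ with $z+k$, where $k\in\mathbb Z^d$ and $|v-k|\le\sqrt d/2$. This gives $|v|^2-d/4\le2\lambda|r|(|v|+\sqrt d/2)$, that is,

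$$|v|\le2\lambda|r|+\sqrt d/2. \tag{8.2}$$

Conditions (A1) and (A2) follow. In addition, if $|r|\ge1$, then $S_XU$ is Lipschitz with constant $C_*:=2\lambda+\sqrt d$.

*Condition (A3).* Let $\mathcal A_1$ consist of the flow steps with $r\ge1$. Let $\mathcal A_2$ consist of the words made of a kick with $-\xi c_0>2C_*$, followed by a flow step with $r\ge1$.

Let $U\in\mathcal U_\lambda$ be $C_*$-Lipschitz, and let $z$ be optimal in (8.1) for $U-\xi f$. Put $\vartheta=\operatorname{dist}(z,\mathbb Z^d)$, and move $z$ to a nearest lattice point. By (8.2), the sum of $U$ and the quadratic term increases by at most $2C_*\vartheta$. The term $-\xi f$ decreases by at least $-\xi c_0\vartheta$. Hence $\vartheta=0$, and, for $\mathsf b\in\mathcal A_2$,

$$S_{\mathsf b}U(y)=\min_{k\in\mathbb Z^d}\Big(U(k)+\frac{|y-w-k|^2}{2r}\Big). \tag{8.3}$$

This applies both to $S_{\mathsf a}U$ and to $\mathcal ES_{\mathsf a}U$ when $\mathsf a\in\mathcal A_1$, and it proves (A3).

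*Condition (A4).* We use Galilean invariance. For $q\in\mathbb R^d$, let $\Phi^q$ be the map obtained by replacing $w$ with $w+rq$ in every flow step of the block. Completing the square in (8.1) and (8.3) shows that

$$\Phi(m+\ell_q)=\Phi^q(m)+c\qquad\text{whenever }m,\ m+\ell_q\in\mathcal L_\lambda,$$

where $c$ does not depend on $m$. The substitution preserves $\mathcal A_1$ and $\mathcal A_2$. It also preserves the null sets of the law of the block, because $(r,w)$ has a positive density.

By Lemma 4.1, some $p'\in B_L$ is almost surely regular. Any $p\in B_L$ is regular for $\Phi$ exactly when $p'$ is regular for $\Phi^{p-p'}$. Thus every $p\in B_L$ is almost surely regular.

*Ellipticity.* Let $(r,w,0)$ be the flow step in the initial word $\mathsf b$ of the block. Suppose that the next group consists of a step $(-r',w',0)$ with $1<r'<r$, followed by a word in $\mathcal A_2$. The output of the step $(-r',w',0)$ is $C_*$-Lipschitz, so, by (8.3), the remainder of the block sees only its lattice values. Thus $\Phi$ factors as in Lemma 6.1, with $\omega=w+w'$ and

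$$\Phi^{(1)}(m)=\max_x\min_k\Big(m(k)+\frac{|x-\omega-k|^2}{2r}-\frac{|x|^2}{2r'}\Big).$$

The expression in parentheses is strictly concave in $x$. By (8.2), $k$ may be restricted to a large finite set. The minimax theorem gives

$$\Phi^{(1)}(m)=\min_\mu\Big(\int m\,d\mu+\frac{\operatorname{tr}\operatorname{Cov}\mu}{2r}+\frac{|\beta_\mu+\omega|^2}{2(r-r')}\Big), \tag{8.4}$$

where $\mu$ ranges over the probability measures on that set and $\beta_\mu$ is the barycenter of $\mu$. The expression in (8.4) is affine in $m$. Hence the expansion required in Lemma 6.1 holds, with $\mathcal P$ the set of minimizers for $m=\ell_p$.

Among the measures on $\mathbb Z^d$ with barycenter $\beta$, the smallest value of $\operatorname{tr}\operatorname{Cov}\mu$ is $\sum_i\{\beta_i\}(1-\{\beta_i\})$, where $\{\cdot\}$ denotes the fractional part. If $\beta\in(0,1)^d$, this value is attained exactly by the measures carried by $\{0,1\}^d$. All $\mu\in\mathcal P$ therefore have as barycenter the minimizer $\beta$ of the strictly convex function

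$$p\cdot\beta+\frac1{2r}\sum_i\{\beta_i\}(1-\{\beta_i\})+\frac{|\beta+\omega|^2}{2(r-r')}.$$

This minimizer depends continuously on $(p,r,r',\omega)$. By the first-order condition, it takes any prescribed value in $(0,1)^d$ for a suitable $\omega$.

Choose a nonempty open set $O$ whose closure lies in $(0,1)^d$ and avoids every proper affine subspace spanned by points of $\{0,1\}^d$. By compactness, there is $c>0$ such that $\operatorname{Cov}\mu\ge cI$ for every $\mu$ on $\{0,1\}^d$ with barycenter in $\overline O$.

Let $E_p$ be the event that the block begins as described above and $\beta\in O$. Then $\mathbb P(E_p)$ is positive, and it is lower semicontinuous in $p$ by Fatou's lemma. It is therefore bounded below on $B_L$. Lemma 6.1 completes the proof. ∎

## Appendix A. The comparison principle

**Proposition A.1.** *Let $F^\pm$ be given by (5.1), and let $h$ be continuous on $B_L\times[0,T]$. Let $u$ be upper and $v$ lower semicontinuous, both $L$-Lipschitz in $x$, with $u-u_0$ and $v-u_0$ bounded and $u(\cdot,0)\le u_0\le v(\cdot,0)$. Suppose that, in the viscosity sense,*

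$$u_t\le F^+(D^2u,Du)+h(Du,t),\qquad v_t\ge F^-(D^2v,Dv)+h(Dv,t).$$

*Then $u\le v$ in $\mathbb R^d\times[0,T)$.*

*Proof.* Fix $c>0$. We first construct a strictly convex function $g$ on $\mathbb R^d$.

If $d\ge2$, set $g(p)=c|p|^2/2$.

If $d=1$, set $\eta(p)=\max_\pm(F^+-F^-)(\pm1,p)$. By homogeneity, $F^+(A,p)-F^-(A,p)\le\eta(p)|A|$. On $[-L,L]$, the function $\eta$ is bounded, upper semicontinuous and zero almost everywhere. Hence there is a continuous $\tilde\eta\ge0$ with $\tilde\eta\ge3\eta$ on $[-L,L]$ and $\int_{\mathbb R}\tilde\eta\le c^2$. Define $g$ by

$$g''=c+\tilde\eta/c,\qquad g(0)=g'(0)=0.$$

In both cases, $0\le g\le c(L+L^2)$ on $B_L$. Let $\Psi$ be the Legendre transform of $g$ on $\mathbb R^d$. It is $C^2$, convex and superlinear, and it satisfies $\Psi(0)=0$ and $\Psi(z)\ge L|z|-c(L+L^2)$.

We claim that

$$u(x,t)-v(y,t)\le\Psi(x-y)+c(L+L^2)+2ct .$$

If not, then, for all small $\beta>0$, the function

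$$u(x,t)-v(y,t)-\Psi(x-y)-2ct-\beta\sqrt{1+|x|^2}-\frac\beta{T-t}$$

attains its maximum at a point with $t>0$. At this point, $p=D\Psi(x-y)$ belongs to $B_L$. The theorem on sums [5, Theorem 8.3] gives matrices $X\le Y$ with

$$|X|,|Y|\le3|D^2\Psi(x-y)|=3|D^2g(p)^{-1}|\le3/c$$

such that

$$2c\le F^+(X+O(\beta),p+O(\beta))-F^-(Y,p)+o(1)\qquad\text{as }\beta\to0 .$$

Pass to the limit along a subsequence. By semicontinuity and by monotonicity in the matrix argument, the limiting $Y$ and $p$ satisfy

$$2c\le F^+(Y,p)-F^-(Y,p).$$

The right side vanishes if $d\ge2$. If $d=1$, it is at most $3\eta(p)/g''(p)\le c$. This contradiction proves the claim. Taking $x=y$ and letting $c\to0$ completes the proof. ∎
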